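\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\pd{\partial}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\begin{document}

\title{On Positivity of Correlation Numbers in $2D$ Minimal Gravity
and Matrix Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which correlation numbers of the $(2,2p+1)$ Minimal
Gravity vanish, and the sign of all the others, for any number of
points and any genus. The numbers are defined by the one-Matrix Model
with the resonance transformation of Belavin and Zamolodchikov. A
number is zero if and only if the fusion rules forbid it. On the sphere
the numbers are integers, and a large family of them counts trees. In
higher genus they are positive and increase strictly with each Kac
label. We also find their asymptotics for a large number of insertions.
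\end{abstract}

\section{Introduction}

Two-dimensional gravity coupled to the minimal model
$\mathcal{M}_{2/2p+1}$ can be described by Liouville theory on the
world sheet, or by the $p$-critical one-Matrix Model. The couplings of
the two descriptions differ by a polynomial change of variables, the
resonance transformation, which accounts for contact terms. Moore,
Seiberg and Staudacher \cite{mss} found its linear part. Belavin and
Zamolodchikov \cite{bz} fixed it to the fourth order by imposing the
fusion rules, and matched the resulting four-point numbers with
Liouville Gravity. They also proposed a closed formula for the whole
transformation, and conjectured that it makes every forbidden
correlation number on the sphere vanish.

Much has been computed with this formula since. The five-point numbers
were found in \cite{tarn}, the first torus numbers in \cite{bt}, and an
extension to the $(3,p)$ models was studied in \cite{bdm}. Artemev and
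Chaban \cite{ac} expressed the numbers with large labels as integrals
over the moduli space of curves. Artemev \cite{swap} conjectured that
the resonance transformation is equivalent to the $x$--$y$ swap in
topological recursion. Dekinga, Shadrin and Verlinde \cite{dsv} proved
this in all genera, up to regular terms; see also \cite{ab}.

These results give a correlation number as a sum of terms of both
signs. To our knowledge they leave open whether a number \emph{allowed}
by the fusion rules can vanish by accident, and what its sign is. In
the limit $p\to\infty$ there is a geometric guide, since in a suitable
range of labels the numbers become volumes of moduli spaces of cone
surfaces \cite{art1,et}. No such interpretation is available at finite
$p$.

In this paper we answer both questions for all $p$, all genera and any
number of points. The vanishing conjectured in \cite{bz} is needed as a
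starting point and is derived on the way, but our main subject is its
converse. The method is to rewrite the string equation, the genus zero
recursion and the Virasoro constraints so that no cancellations occur.
The same positivity then determines the large order behavior of the
expansion in the couplings.

\section{Minimal Gravity and One-Matrix Model}

\subsection{Fusion rules}

We label the primary fields $\Phi_{(1,a)}$ by the Kac index
$a=1,\dots,p$, which is $k+1$ in the notation of \cite{bz}. For a
collection of labels $a_1,\dots,a_n$ put
\begin{equation}
K=\sum_{i=1}^n(a_i-1)\,,\qquad r=2p+1\,.
\end{equation}
On the sphere the fusion rules allow the collection exactly when
\begin{equation}\label{fusion}
K\ \text{is even and}\ \max_i(a_i-1)\le K/2\,,\qquad\text{or}\qquad
K\ \text{is odd and}\ K\ge 2p-1\,.
\end{equation}
In genus $g\ge1$ they impose no restriction, because the square of
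$\Phi_{(1,p)}$ contains every primary field.

Let $\chi_a=\sin a\theta/\sin\theta$. The number of $SL_2$ invariants
in the tensor product of irreducible representations of dimensions
$a_1,\dots,a_n$ is
\begin{equation}\label{N}
N(a_1,\dots,a_n)=\frac{2}{\pi}\int_0^\pi
\chi_{a_1}\cdots\chi_{a_n}\,\sin^2\theta\,d\theta\,.
\end{equation}
It is nonzero exactly when the first alternative in \eqref{fusion}
holds.

\subsection{$p$-critical point}

Write $[w^m]$ for the coefficient of $w^m$. The resonance
transformation of \cite{bz} amounts to taking the string polynomial in
the form
\begin{equation}\label{Q}
Q(x)=-[w^{p+1}]\sqrt{D}\,,\qquad
D=1-2xw+w^2-2\sum_{a\ge1}s_a\,w^{a+1}\,.
\end{equation}
Here $s_a$ is the coupling of the field with label $a$, and $s_1$
shifts the cosmological constant, $\mu=1-2s_1$. The $s_a$ with $a>p$ do
not enter $Q$ and are only auxiliary. With $\pd_a=\pd/\pd s_a$, and a
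prime for $\pd_x$, we have
\begin{equation}\label{q}
q_a:=[w^{p-a}]D^{-1/2}\,,\qquad Q'=q_0\,,\qquad \pd_aQ=q_a\,,\qquad
\pd_aq_b=q'_{a+b}\,.
\end{equation}
At $s=0$ the $q_a$ are the Legendre polynomials $P_{p-a}$, and
$Q(1)=0$, $Q'(1)=1$. Let $x_*(s)$ be the root of $Q$ with $x_*(0)=1$.
The free energy of the sphere is
\begin{equation}\label{F0}
F_0=-\frac12\int_0^{x_*}Q^2\,dx\,.
\end{equation}
For $g\ge1$, $F_g$ is the genus $g$ Witten--Kontsevich free energy
\cite{witten,kontsevich}, the generating function of the intersection
numbers $\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g$, taken at the
times
\begin{equation}\label{times}
t_j=\delta_{j,1}+(-1)^jQ^{(j)}(1)\,.
\end{equation}
The correlation numbers are
\begin{equation}
W_g(a_1,\dots,a_n)=\pd_{a_1}\cdots\pd_{a_n}F_g\big|_{s=0}\,.
\end{equation}
They agree with those of \cite{bz,bt,swap,dsv} up to the normalization
of the operators and of the genus counting parameter. In particular,
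$W_0$ is $-\mathcal{Z}_{k_1\dots k_n}$ of \cite{bz}. Statements about
signs refer to our normalization.

Give $x$, $\mu$ and $s_a$ ($a\ge2$) the degrees $1$, $2$ and $a+1$.
Then $F_0$ is homogeneous of degree $2p+3$, and an $n$-point number on
the sphere scales as $\mu^{(2p+3-K-2n)/2}$. If the exponent is a
non-negative integer, the number is called \emph{regular}. Regular
numbers are not universal and are discarded in \cite{bz}; we define
them to be zero. For $n\ge3$ they have odd $K\le2p-3$, so they are
forbidden by \eqref{fusion} in any case.

\subsection{Results}

In the following statements $1\le a_i\le p$.

\medskip\noindent\textbf{(A) Sphere.} \emph{Let $n\ge3$. If
$K\ge2p-2$, then $W_0(a_1,\dots,a_n)$ is a positive integer. If
$K\le2p-2$, then}
\begin{equation}\label{light}
W_0(a_1,\dots,a_n)=N(a_1,\dots,a_n)\prod_{j=0}^{n-4}(K-2p+3+2j)\,.
\end{equation}

\noindent\textbf{(B) Higher genus.} \emph{For all $g\ge1$ and $n\ge1$,}
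\begin{equation}\label{mono}
0<W_g(1,a_2,\dots,a_n)<W_g(2,a_2,\dots,a_n)<\dots<W_g(p,a_2,\dots,a_n)\,.
\end{equation}

For even $K$ all factors of the product in \eqref{light} are odd
integers, hence nonzero. Also, $K\ge2p-2$ always implies
\eqref{fusion}. Thus (A) and (B) fix every sign, and show that
\emph{a correlation number with $n\ge1$ and $2g-2+n>0$ vanishes if and
only if the fusion rules forbid it}.

\medskip\noindent\textbf{(C) Trees.} \emph{For $n\ge2$, consider trees
with leaves $1,\dots,n$ and trivalent inner vertices, with a
non-negative integer on every half-edge. Then $W_0(p,a_1,\dots,a_n)$ is
the number of such labelled trees in which}
\begin{itemize}
\item \emph{the half-edge at leaf $i$ carries $p-a_i$;}
\item \emph{the three integers at each inner vertex add up to $p-1$;}
\item \emph{the two integers on each edge add up to at most $p-1$.}
\end{itemize}

\noindent\textbf{(D) Large orders.} \emph{Let $s_a=\lambda\sigma_a$,
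where all $\sigma_a\ge0$ and $\sigma_a>0$ for some $2\le a\le p$. There
are $\lambda_c,\rho>0$, independent of $g$, such that for each $g\ge0$}
\begin{equation}\label{asym}
[\lambda^n]F_g\ \sim\ c_g\,\rho^{\,g-1}\,n^{(5g-7)/2}\,\lambda_c^{-n}\,,
\qquad n\to\infty\,.
\end{equation}
\emph{The $c_g$ are the constants of pure gravity,}
\begin{equation}
c_0=\frac{1}{8\sqrt\pi}\,,\qquad c_1=\frac1{48}\,,\qquad
c_g=\frac{\langle\tau_2^{3g-3}\rangle_g}
{(3g-3)!\;\Gamma\big(\frac{5g-5}{2}\big)}\quad(g\ge2)\,.
\end{equation}

The factorization \eqref{light} extends an observation made for four
and five points in \cite{art1,art2}. The same multiplicity $N$ appears
in genus zero $r$-spin theory \cite{ppz}.

For power series we write $X\succeq Y$ if all coefficients of $X-Y$ are
non-negative.

\section{String equation and trees}

At $x=x_*$ define power series $f_m(s)$ by
\begin{equation}\label{fdef}
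\sqrt D=1-w+w\sum_{m\ge0}f_m\,w^m\,.
\end{equation}
Then $f_0=1-x_*$, all $f_m$ vanish at $s=0$, and the string equation
$Q(x_*)=0$ reads $f_p=0$. Squaring \eqref{fdef} gives, for $m\ge1$,
\begin{equation}
f_{m-1}=f_m+s_m+\frac12\sum_{i+j=m-1}f_if_j\,.
\end{equation}
Summing these relations down from $m=p$, we obtain the closed system
\begin{equation}\label{tree}
f_m=\sum_{a=m+1}^{p}s_a+\frac12\sum_{m\le i+j\le p-1}f_if_j\,,
\qquad 0\le m\le p-1\,.
\end{equation}
It is solved by iteration and has no minus signs. Hence
$f_0\succeq f_1\succeq\dots\succeq f_{p-1}\succeq0$.

Consider a rooted labelled tree whose root half-edge carries $m$. The
root edge can end at a leaf with label $a$ if $m+(p-a)\le p-1$, that is
if $a>m$. It can end at an inner vertex carrying $(p-1-i-j,\,i,\,j)$ if
$m\le i+j\le p-1$. These are the two terms of \eqref{tree}. Therefore
$\pd_{a_2}\cdots\pd_{a_n}f_{p-a_1}$ at $s=0$ is the number of trees
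described in (C). In particular it is an integer.

Assign the \emph{level} $a-1$ to $s_a$. By induction in \eqref{tree},
all monomials of $f_m$ have level at least $m$. For $a\ge1$ put
\begin{equation}\label{T}
T_a=[w^{p+1-a}]\sqrt D\,\Big|_{x=x_*}\,.
\end{equation}
Thus $T_a=f_{p-a}-\delta_{a,p}$ for $a\le p$, $T_{p+1}=1$, and $T_a=0$
beyond that. In all cases the monomials of $T_a$ have level at least
$p-a$.

Since $q_p=1$ and $\pd_x\sqrt D=-wD^{-1/2}$, we have
$\pd_p\pd_aF_0=-\int_0^{x_*}q_a\,dx$. This equals $T_a$ up to a
homogeneous polynomial in $\mu,s_2,\dots,s_p$, which affects only
regular numbers. In the regular cases there are no trees, because by
the level bound a tree exists only if the labels $(p,a_1,\dots,a_n)$
have $K\ge2p-2$. This proves (C).

For example, take $p=2$ and $a_1=a_2=a_3=2$. The only freedom is to
place one unit at the inner vertex, so $W_0(2,2,2,2)=3$, in agreement
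with the four-point formula of \cite{bz}. The three conditions in (C)
are a discrete version of the angle labellings with a Delaunay
condition that describe hyperbolic spheres with cusps \cite{bc,bmz}.

\section{Correlation numbers on the sphere}

\subsection{Recursion relation}

In Appendix A we construct series $H_{bc}(s)$, for all $b,c\ge1$, with
the following properties. They are homogeneous of degree $r-b-c$, and
differ from $\pd_b\pd_cF_0$ by polynomials in $\mu,s_2,s_3,\dots$. At
$s=0$,
\begin{equation}\label{H0}
H_{bc}(0)=-\frac{\delta_{b,c}}{r-2b}\qquad (b+c\le 2p)\,.
\end{equation}
Finally, for all $a,b,c\ge1$,
\begin{align}
(\pd_{a+1}-\pd_{a-1})H_{bc}={}&2\sum_{d\ge1}d\,s_d\,\pd_{a+d}H_{bc}
+(r-2a)\big(H_{a,b+c}+T_a\,\pd_bT_c\big)\nonumber\\
&-(r-2a-2b)H_{a+b,c}-(r-2a-2c)H_{b,a+c}+\epsilon\,,\label{trr}
\end{align}
where $\pd_0H_{bc}=0$, and $\epsilon$ is a constant which vanishes
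unless $a+b+c=r$. This is a form of the genus zero topological
recursion relation \cite{witten}, adapted to the couplings $s_a$.

Let $\tilde W$ denote a derivative of some $H_{bc}$ at $s=0$. Its
labels are $b$, $c$ and the indices of the derivatives. Unless these
labels are regular, $\tilde W$ equals $W_0$; it is then symmetric in
the labels, and zero if one of them exceeds $p$.

Put $b=a_2$, $c=a_3$ in \eqref{trr} and apply
$\pd_{a_4}\cdots\pd_{a_n}$ at $s=0$. The result is
\begin{equation}\label{rec}
\tilde W_+-\tilde W_-=2\sum_{l=2}^na_l\,\tilde W^{1l}
+(r-2a)\big(\tilde W^{23}-\tilde W^{12}-\tilde W^{13}+R_{23}\big)\,.
\end{equation}
Here $\tilde W_\pm$ has the labels $(a\pm1,a_2,\dots,a_n)$, with
$\tilde W_-=0$ for $a=1$. The number $\tilde W^{ij}$ has $n-1$ labels,
obtained from $(a,a_2,\dots,a_n)$ by replacing the $i$-th and $j$-th by
their sum. The last term is
\begin{equation}
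R_{23}=\pd_{a_4}\cdots\pd_{a_n}\big(T_a\,\pd_{a_2}T_{a_3}\big)
\big|_{s=0}\,.
\end{equation}
Below $K$ refers to $\tilde W_+$. All $\tilde W^{ij}$ have the same
$K$, while $\tilde W_-$ has $K-2$. We have dropped $\epsilon$, so
\eqref{rec} holds except when $n=3$ and $K=2p-1$.

\subsection{Small labels}

We show that, for $n\ge2$, arbitrary positive labels and $K\le2p-2$,
\begin{equation}\label{claim}
\tilde W=N\,\gamma_n(K)\,,\qquad
\gamma_2=\frac1{K-r+2}\,,\qquad
\gamma_n=\prod_{j=0}^{n-4}(K-r+4+2j)\quad(n\ge3)\,.
\end{equation}
This gives \eqref{light}, since $N=0$ in the regular cases. For
$n\ge3$,
\begin{equation}\label{gam}
\gamma_n(K)=(K-r+2n-4)\,\gamma_{n-1}(K)\,,\qquad
\gamma_n(K-2)=(K-r+2)\,\gamma_{n-1}(K)\,.
\end{equation}

For $n=2$ the claim is \eqref{H0}. For $n\ge3$ we use induction on $n$
and, at fixed $n$, on the index of one of the derivatives. If this
index is $1$, then $\pd_1=-2\pd_\mu$ multiplies the $(n-1)$-point
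number by $K-r+2n-4$, by homogeneity. As $\chi_1=1$, the claim follows
from \eqref{gam}.

If the index is $a+1\ge2$, we use \eqref{rec}. The monomials of
$T_a\pd_{a_2}T_{a_3}$ have level at least $2p+1-a-a_2-a_3$. Hence
$R_{23}\ne0$ would require $K\ge2p-1$, and this term is absent. After
division by $\gamma_{n-1}(K)$, what remains to be checked is
\begin{multline}\label{Nid}
(K-r+2n-4)N_+-(K-r+2)N_-\\
=2\sum_{l=2}^na_lN^{1l}+(r-2a)\big(N^{23}-N^{12}-N^{13}\big)\,,
\end{multline}
in the same notation. This identity is proved in Appendix B, which
completes the induction.

\subsection{Large labels}

Now let $K\ge2p-2$ and $a_i\le p$. For $K=2p-2$, Eq.~\eqref{light}
gives $W_0=N\cdot1\cdot3\cdots(2n-7)$, a positive integer.

For $n=3$, differentiating \eqref{F0} gives $q_aq_bq_c/q_0$ at $x_*$,
minus the integral of a homogeneous polynomial of degree $2p-4-K$. This
degree is negative, so the polynomial vanishes and $W_0=1$, as in
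\cite{bz}.

Let $n\ge4$ and $K\ge2p-1$, and proceed by induction on $n$ and then on
$K$. Some label exceeds $1$; write it as $a+1$, with $1\le a\le p-1$.
No number in \eqref{rec} is regular. So we may drop the tildes, and
replace the pair $\{2,3\}$ by any pair $\{i,j\}\subset\{2,\dots,n\}$.
We know the following.
\begin{itemize}
\item $W_-$ is a non-negative integer, by induction if $K\ge2p$, and by
\eqref{light} if $K=2p-1$.
\item Each $W^{ij}$ and $W^{1l}$ is a positive integer if the merged
label is at most $p$, and is zero otherwise.
\item $R_{ij}$ is a non-negative integer, by Section 3.
\end{itemize}
In particular $W_+$ is an integer. To see that it is positive, let
$L=\{l\ge2:\ a+a_l\le p\}$, the set of $l$ for which $W^{1l}>0$.

Suppose first that two indices $i,j\ge2$ lie outside $L$, and use this
pair. The two negative terms in \eqref{rec} vanish. If $L$ is not
empty, the sum over $l$ is positive. If $a_i+a_j\le p$, then
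$W^{ij}>0$. In the remaining case $a_i>p-a_j$, and $a_l>p-a$ for all
$l$. Then $\pd_{a_i}T_{a_j}=1$ at $s=0$. Also, since $p-a\ge1$,
\eqref{tree} gives
\begin{equation}
T_a=f_{p-a}\ \succeq\
\frac{s_{p-a+1}+\dots+s_p}{1-s_1-\dots-s_p}\,.
\end{equation}
Putting all $n-3\ge1$ remaining derivatives on $T_a$ shows that
$R_{ij}>0$.

Suppose now that at most one index lies outside $L$. We average
\eqref{rec} over pairs. Any vector with $0\le\pi_l\le1$ and
$\sum_{l\ge2}\pi_l=2$ is a convex combination of indicator vectors of
pairs. Averaging with the corresponding weights gives
\begin{equation}\label{avg}
W_+\ \ge\ \sum_{l\in L}\big(2a_l-(r-2a)\pi_l\big)\,W^{1l}\,.
\end{equation}
For $l\in L$ let $\nu_l=2a_l/(r-2a)$, so that $\nu_l<1$. We have
\begin{equation}
\sum_{l\ge2}a_l=K+n-a-1\ \ge\ 2p+2-a\,.
\end{equation}
If no index lies outside $L$, this implies $\sum_L\nu_l>2$. If one
does, its label is at most $p$, so $\sum_L\nu_l>1$, and we give that
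index the weight $\pi=1$. In both cases we can take $\pi_l=\vartheta\nu_l$
on $L$ with some $0<\vartheta<1$. Every term in \eqref{avg} is then
positive, and $L$ is not empty. This proves (A).

\section{Higher genus}

\subsection{Virasoro constraints}

For $g\ge1$ the string equation of topological gravity says that $F_g$
does not change if the point $x=1$ in \eqref{times} is moved. We move
it to $x_*$, so that $t_0=0$ and $1-t_1=q_0(x_*)$. Let
$\dl\tau_{d_1}\cdots\tau_{d_m}\dr_g$ denote the derivatives of the
Witten--Kontsevich free energy at these times. They are power series in
$s$. By the dimension constraint they vanish for $g=0$, $m\le2$.

Fix $g$ and a list $I=(d_1,\dots,d_m)$ with $2g-1+m>0$, and write
$\tau_I=\tau_{d_1}\cdots\tau_{d_m}$. Define a linear functional on
power series in an auxiliary variable $u$ by
\begin{equation}
\omega(u^d)=(2d+1)!!\,\dl\tau_d\,\tau_I\dr_g\,.
\end{equation}
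This vanishes for $d>3g-2+m$. Also put
\begin{equation}\label{beta}
\beta_a(u)=\sum_{j\ge0}\frac{(-u)^j}{(2j+1)!!}\;q_a^{(j)}(x_*)\,,
\qquad 0\le a\le p\,.
\end{equation}
The Virasoro constraints \cite{dvv,kontsevich} at $t_0=0$ read
$\omega(u^d\beta_0)=J_d$ for $d\ge0$, where
\begin{align}
J_d={}&\sum_{i=1}^m\frac{(2d+2d_i-1)!!}{(2d_i-1)!!}\,
\dl\tau_{d+d_i-1}\,\tau_{I\setminus i}\dr_g\nonumber\\
&+\frac12\sum_{b+c=d-2}(2b+1)!!\,(2c+1)!!\,
\Big(\dl\tau_b\tau_c\tau_I\dr_{g-1}\nonumber\\
&\qquad\qquad+\sum_{h,\ I'\sqcup I''=I}
\dl\tau_b\tau_{I'}\dr_h\,\dl\tau_c\tau_{I''}\dr_{g-h}\Big)\,.\label{J}
\end{align}
Here $\tau_{-1}=0$, and one must add $1$ for $g=d=0$, $I=(0,0)$, and
$1/8$ for $g=d=1$, $I=\emptyset$. Consequently, for any series $X(u)$,
\begin{equation}\label{solve}
\omega(X)=\sum_{d\ge0}J_d\;[u^d]\,\frac{X}{\beta_0}\,.
\end{equation}
This is a recursion with a coupling-dependent kernel, like the one
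found for Weil--Petersson volumes in \cite{budz}. The chain rule gives
\begin{equation}\label{chain}
\pd_aF_g=\omega(\beta_a)\qquad\text{with}\quad I=\emptyset\,.
\end{equation}

The series \eqref{beta} alternate in sign. The main point is that their
ratios do not. We prove below that, as series in $u$ and $s$,
\begin{equation}\label{key}
\frac1{\beta_0}\succeq1\,,\qquad
\frac{\beta_{a+1}-\beta_a}{\beta_0}\ \succeq\ 2e_0
\quad(0\le a\le p-1)\,,
\end{equation}
where $e_0=1-\sqrt{1-u/4-f_0}$.

Assume \eqref{key} for the moment. The right side of \eqref{J} involves
only correlators with a smaller value of
$2g-2+(\text{number of points})$. By \eqref{solve} and induction, all
$\dl\cdots\dr_g$ and all $J_d$ are $\succeq0$.

Now take $g\ge1$ and $I=\emptyset$. Then $\omega(\beta_0)=J_0=0$. Also
$J_{3g-2}=q_0(x_*)\,\omega(u^{3g-2})$, which at $s=0$ equals
\begin{equation}
j_g=(6g-3)!!\,\langle\tau_{3g-2}\rangle_g=\frac{(6g-3)!!}{24^g\,g!}>0\,.
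\end{equation}
Keep only this contribution in \eqref{solve}, and use
$f_0\succeq s_1+\dots+s_p$. With the convention $\pd_0F_g=0$, we find
for $0\le a\le p-1$
\begin{equation}
\pd_{a+1}F_g-\pd_aF_g\ \succeq\
2j_g\,[u^{3g-2}]\Big(1-\sqrt{1-u/4-s_1-\dots-s_p}\Big)\,.
\end{equation}
Since $3g-2\ge1$, every monomial in $s_1,\dots,s_p$ occurs on the right
with a strictly positive coefficient. This proves (B).

As a check, for $g=1$ Eq's \eqref{solve} and \eqref{chain} give
$W_1(a)=\frac1{24}\big(P_p'(1)-P_{p-a}'(1)\big)=a(r-a)/48$. Up to
normalization this is the torus one-point number of \cite{bt}.

\subsection{Positivity of the kernel}

It remains to prove \eqref{key}. Put $u=4\tau^2$, $w=\xi^2$ and
\begin{equation}
f(w)=\sum_{m=0}^{p-1}f_mw^m\,,\qquad G=1-w+wf(w)\,.
\end{equation}
At $x_*$, $G$ agrees with $\sqrt D$ through the order $w^p$. Since
$\pd_x^jD^{-1/2}=(2j-1)!!\,w^jD^{-j-1/2}$, the sum \eqref{beta} becomes
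\begin{equation}\label{atan}
\beta_a=[\xi^{2(p-a)+1}]\ \frac1{2\tau}\arctan\frac{2\tau\xi}{G}\,.
\end{equation}

The first step is to split this arctangent in two. Define
\begin{equation}
e(\xi)=1-\sqrt{1-\tau^2-f(\xi^2)}\,,\qquad A=\frac1\xi-1+e(\xi)\,,
\end{equation}
and
\begin{equation}
B(\xi)=\frac1\tau\arctan\frac\tau A=\sum_{j\ge0}b_j\,\xi^{j+1}\,.
\end{equation}
The series $e$ is even in $\xi$ and vanishes at $\tau=s=0$. By Section
3 we have $e\succeq0$, and $e(0)=e_0$. As
$G=1-\big((1-e)^2+\tau^2\big)\xi^2$, the addition formula for the
tangent gives $B(\xi)-B(-\xi)=\tau^{-1}\arctan(2\tau\xi/G)$. Hence
\begin{equation}\label{bb}
\beta_a=b_{2(p-a)}\,.
\end{equation}
The $b_j$ are power series in $\tau^2$ and $s$ with constant term $1$,
and $b_0=1$.

The second step is a linear equation for $B$. The operator
\begin{equation}
\Delta=-\frac{d}{dA}=\frac{\xi^2}{1-\xi^2\,de/d\xi}\;\frac{d}{d\xi}
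\end{equation}
raises the order in $\xi$ and preserves non-negativity of coefficients.
Since $\Delta^kA^{-1}=k!\,A^{-k-1}$, we have $B=S(\Delta)A^{-1}$ with
$S(y)=\sin(\tau y)/(\tau y)$. The commutator $[A,\Delta]=1$ gives
$AB=1+S_y(\Delta)A^{-1}$, where $S_y=dS/dy$. Therefore
\begin{equation}
AB=1-\varphi(\Delta)B\,,\qquad
\varphi(y)=\frac1y-\tau\cot\tau y
=\sum_{k\ge1}\frac{2\zeta(2k)}{\pi^{2k}}\,\tau^{2k}y^{2k-1}\,.
\end{equation}
All coefficients of $\varphi$ are positive. Write this equation as
$(\xi^{-1}-1)B=1-\big(e+\varphi(\Delta)\big)B$. Its coefficient of
$\xi^j$, for $j\ge1$, is
\begin{equation}\label{hess}
b_{j-1}=b_j+\sum_{l<j}h_{jl}\,b_l\,,\qquad
h_{jl}=[\xi^j]\big(e+\varphi(\Delta)\big)\xi^{l+1}\,.
\end{equation}
Here $h_{jl}\succeq0$, the $h_{jl}$ vanish at $\tau=s=0$, and
$h_{j,j-1}=e_0$.

The last step is to solve \eqref{hess} for ratios, as is done for
hard-core lattice gases at negative activity \cite{ss}. With
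$\eta_j=b_j/b_{2p}$,
\begin{equation}
\eta_j=1+\sum_{i=j+1}^{2p}\ \sum_{l<i}h_{il}\,\eta_l\,,\qquad
0\le j\le2p\,.
\end{equation}
The $h_{il}$ have no constant term, so iteration converges in formal
power series and gives $\eta_j\succeq1$. Then \eqref{hess} yields
$\eta_{j-1}-\eta_j\succeq e_0\eta_{j-1}\succeq e_0$. By \eqref{bb},
$1/\beta_0=\eta_0$ and $\beta_a/\beta_0=\eta_{2(p-a)}$. This proves
\eqref{key}.

\section{Multi-Point correlation numbers}

We now prove (D). For $p=2$ the singularity of the sphere free energy
can be read off from a cubic equation; see \cite{alz}. For general $p$
the positivity of \eqref{tree} lets us use the argument of Drmota,
Lalley and Woods \cite[Ch.~VII]{fs}. We give it in full, because the
behavior of $Q$ is needed as well.

Set $s_a=\lambda\sigma_a$, and let $\lambda_c>0$ be the radius of
convergence of $f_0$. For $0<\lambda<\lambda_c$, \eqref{tree} gives
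$f_0\ge\lambda\sum_{a\le p}\sigma_a+f_0^2/2$. So $\lambda_c$ is finite
and $f_0\le2$, and all $f_m$ with $m<p$ converge on
$|\lambda|\le\lambda_c$. The assumption on $\sigma$ gives $f_1\ne0$,
and then $f_m\succeq f_1f_{m-1}/2$ shows that none of these series is
zero. The Jacobian matrix of the right side of \eqref{tree},
\begin{equation}
M_{mj}=\sum_{i:\ m\le i+j\le p-1}f_i\,,\qquad 0\le m,j\le p-1\,,
\end{equation}
thus has strictly positive entries for $0<\lambda\le\lambda_c$.

Let $\hat\sigma_m=\sum_{a=m+1}^p\sigma_a$ and $y_m=q_{p-m}(x_*)$.
Differentiating \eqref{tree}, and expanding
$\sqrt D\cdot D^{-1/2}=1$, we get respectively
\begin{equation}\label{lin}
(1-M)\,\frac{df}{d\lambda}=\hat\sigma\,,\qquad
(1-M)\,y=q_0(x_*)\,(1,\dots,1)^{T}\,,\qquad y_0=1\,.
\end{equation}
By the first equation the spectral radius of $M$ is at most $1$ on
$(0,\lambda_c]$. It equals $1$ at $\lambda_c$. Otherwise the implicit
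function theorem would continue $f_0$ through $\lambda_c$, contrary to
Pringsheim's theorem.

Let $\ell>0$ be the left Perron vector of $M(\lambda_c)$. Pairing it
with the second equation in \eqref{lin} gives $Q'=q_0=0$ at the point
$(x_c,\lambda_c)$, where $x_c=x_*(\lambda_c)$. So $y$ is the right
Perron vector there, and all $y_m>0$. Hence
$Q_\lambda=\sum_a\sigma_aq_a>0$ at this point.

Near this point the curve $Q=0$ is a graph $\lambda(x)$. At $x_c$ we
have $\lambda_x=0$ and $df_m/dx=-y_m$. Differentiate \eqref{tree} twice
in $x$ and pair with $\ell$:
\begin{equation}
\lambda_{xx}\sum_m\ell_m\hat\sigma_m
=-\sum_m\ell_m\sum_{m\le i+j\le p-1}y_iy_j<0\,.
\end{equation}
Thus $Q''=-Q_\lambda\lambda_{xx}>0$. It follows that $x_*$ is analytic
in $\sqrt{1-\lambda/\lambda_c}$ near $\lambda_c$, and
\begin{equation}\label{kappa}
q_0(x_*)\sim\kappa\,\sqrt{1-\lambda/\lambda_c}\,,\qquad
\kappa=\sqrt{2\lambda_cQ_\lambda Q''}\,.
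\end{equation}

At any other point of the closed disc we have
$|f_0(\lambda)|<f_0(\lambda_c)$, because the coefficients of $\lambda$
and $\lambda^2$ in $f_0$ are both positive. The spectral radius of
$M(\lambda)$ is then less than $1$. If $q_0(x_*)$ vanished,
\eqref{lin} would give $y=0$, contrary to $y_0=1$. So $x_*$ is analytic
and $q_0(x_*)\ne0$ at all these points.

At $t_0=0$ one has \cite{iz} $F_1=-\frac1{24}\log(1-t_1)$ and, for
$g\ge2$,
\begin{equation}
F_g=\sum_{m=1}^{3g-3}\frac1{m!}\sum_{d_1,\dots,d_m\ge2}
\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g\,
\frac{t_{d_1}\cdots t_{d_m}}{(1-t_1)^{2g-2+m}}\,.
\end{equation}
Here $1-t_1=q_0(x_*)$ and $t_2=Q''(x_*)$. The most singular term has
$m=3g-3$ and all $d_i=2$. For the sphere, $d^3F_0/d\lambda^3$ equals
$Q_\lambda^3/q_0$ plus a polynomial in $x_*$ and $\lambda$. Put
$\rho=(Q'')^3/\kappa^5$, evaluated at the critical point, and
$\varepsilon=1-\lambda/\lambda_c$. Then \eqref{kappa} gives
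\begin{gather}
\lambda_c^3\,\frac{d^3F_0}{d\lambda^3}\sim
\frac{\varepsilon^{-1/2}}{8\rho}\,,\qquad
F_1\sim-\frac{\log\varepsilon}{48}\,,\nonumber\\
F_g\sim\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}\,
\rho^{\,g-1}\,\varepsilon^{-5(g-1)/2}\qquad(g\ge2)\,.
\end{gather}
The point $\lambda_c$ is the only singularity on the circle of
convergence. Singularity analysis \cite[Ch.~VI]{fs} now gives
\eqref{asym}.

\section{Discussion}

The resonance transformation of \cite{bz} was designed to remove the
forbidden correlation numbers. We have shown that it removes no others,
and that in the resulting couplings the free energies of all genera
$g\ge1$ have strictly positive coefficients. On the sphere the same is
true for $K\ge2p-2$. Negative numbers occur only for smaller $K$, where
they are given by \eqref{light}. Moreover, every non-negative
perturbation other than a shift of $\mu$ leads to the critical point of
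pure gravity, at the same coupling in all genera.

Our proofs concern the Matrix Model side. For the world-sheet integrals
of Liouville Gravity the statements are predictions, conditional on the
equivalence of the two approaches. We do not know a counting problem
for the positive integers in (A) when no label equals $p$, and we have
not addressed the other minimal models.

\appendix
\section*{Appendix}

\section{Derivation of the recursion}

Let $z(\xi)=\xi^{-1}\sqrt{D}$, with $w=\xi^2$, and $z_i=z(\xi_i)$. As
usual for dispersionless hierarchies \cite{tt}, we use the coefficients
of the power series
\begin{equation}
\Lambda=\log\frac{z_1-z_2}{\xi_1^{-1}-\xi_2^{-1}}\,,\qquad
\Lambda_{bc}=[\xi_1^{r-2b}\xi_2^{r-2c}]\,\Lambda\,,\qquad b,c\ge0\,.
\end{equation}
Each $\Lambda_{bc}$ is a polynomial in $x,\mu,s_2,\dots$, homogeneous
of degree $r-b-c$. It is zero if $b>p$ or $c>p$. From $\pd_xz=-1/z$ we
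get $\pd_x\Lambda=1/(z_1z_2)$, that is $\Lambda_{bc}'=q_bq_c$. Define
\begin{equation}
H_{bc}=\big(\Lambda_{0,b+c}-\Lambda_{bc}\big)\big|_{x=x_*}\,.
\end{equation}
By \eqref{q} and integration by parts,
\begin{equation}
\pd_b\pd_cF_0=-\int_0^{x_*}\big(q_bq_c+Q\,q'_{b+c}\big)\,dx
=H_{bc}+\big(\Lambda_{bc}-\Lambda_{0,b+c}+Q\,q_{b+c}\big)\big|_{x=0}\,.
\end{equation}
The last term is a homogeneous polynomial, as claimed. At $s=0$ and
$x=1$ we have $z=\xi^{-1}-\xi$ and $\Lambda=\log(1+\xi_1\xi_2)$, which
gives \eqref{H0}.

On functions of $x$ and $s$ introduce the vector fields
\begin{equation}
V_a=\pd_{a-1}-\pd_{a+1}+2\sum_{d\ge1}d\,s_d\,\pd_{a+d}\,,\qquad a\ge1\,,
\end{equation}
with $\pd_0=\pd_x$. From \eqref{Q} one finds $V_aD=-2w^a(D-w\pd_wD)$,
or equivalently
\begin{equation}\label{Vz}
V_a\,z=\xi^{2a+1}\pd_\xi z\,.
\end{equation}
Since $Q=-[\xi^r]z$, this gives $V_aQ=-(r-2a)T_a$ at $x_*$. It also
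gives
\begin{equation}
V_a\Lambda=\big(\xi_1^{2a+1}\pd_{\xi_1}+\xi_2^{2a+1}\pd_{\xi_2}\big)\Lambda
+\xi_1\xi_2\,\frac{\xi_1^{2a-1}-\xi_2^{2a-1}}{\xi_1-\xi_2}\,.
\end{equation}
The last term has total degree $2a$ in $\xi_1,\xi_2$. So, up to a
constant present only for $a+b+c=r$,
\begin{equation}\label{VL}
V_a\Lambda_{bc}=(r-2a-2b)\Lambda_{a+b,c}+(r-2a-2c)\Lambda_{b,a+c}\,.
\end{equation}

For a function $h(x,s)$, the total derivative of $h(x_*,s)$ along $s_c$
is $\pd_ch-(q_c/q_0)\,h'$ at $x_*$. For $c=0$ this expression is zero,
in accordance with our convention $\pd_0H_{bc}=0$. In particular,
\eqref{T} gives $\pd_bT_c=q_bq_c/q_0-q_{b+c}$ at $x_*$. Hence
\begin{equation}
V_aH_{bc}=\big(V_a\Lambda_{0,b+c}-V_a\Lambda_{bc}\big)\big|_{x_*}
-(r-2a)\,T_a\,\pd_bT_c\,.
\end{equation}
Insert \eqref{VL}, and express each $\Lambda_{ij}$ with $i,j\ge1$ as
$\Lambda_{0,i+j}-H_{ij}$. The total coefficient of $\Lambda_{0,a+b+c}$
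is
\[
(r-2a)+(r-2a-2b-2c)-(r-2a-2b)-(r-2a-2c)=0\,.
\]
The remaining terms give \eqref{trr}.

\section{An identity for $SL_2$ multiplicities}

We prove \eqref{Nid}. We have $\chi_{a+1}-\chi_{a-1}=2\cos a\theta$,
with $\chi_0=0$, and
\[
\chi_{a+b}\chi_c+\chi_b\chi_{a+c}-\chi_a\chi_{b+c}
=2\cos a\theta\;\chi_b\chi_c\,.
\]
By \eqref{N} these give
\begin{equation}\label{B1}
N^{12}+N^{13}-N^{23}=N_+-N_-\,.
\end{equation}

Next put $E=\sum_{l\ge2}a_l$ and
$Y=\sin^2\theta\prod_{l\ge2}\chi_{a_l}$. The logarithmic derivative of
$Y$ is $\sum_{l\ge2}a_l\cot a_l\theta-(n-3)\cot\theta$. Using
\[
\chi_{a+1}+\chi_{a-1}=2\cot\theta\,\sin a\theta\,,\qquad
\chi_{a+b}=\chi_b\,(\cos a\theta+\sin a\theta\,\cot b\theta)\,,
\]
we find
\begin{multline}\label{B2}
(E-a)(N_+-N_-)+(n-3)(N_++N_-)-2\sum_{l\ge2}a_lN^{1l}\\
=-\frac4\pi\int_0^\pi\frac{d}{d\theta}\big(Y\sin a\theta\big)\,d\theta=0\,.
\end{multline}
By \eqref{B1} and \eqref{B2}, the right side of \eqref{Nid} equals
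\[
(E+a+n-3-r)\,N_+-(E+a-n+3-r)\,N_-\,.
\]
Since $K=E+a+1-n$, this is the left side of \eqref{Nid}.

\end{document}
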